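\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\BB{\mathbb B}
\def\om{\omega}
\def\eps{\varepsilon}
\def\A{\mathcal A}
\def\N{\mathcal N}
\def\F{\mathfrak F}
\def\Core{\mathrm{Core}}

\begin{document}
\title[Twisted symplectic cohomology of CSRs]{Twisted symplectic cohomology\\ of Conical Symplectic Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real part of the holomorphic symplectic form makes a Conical Symplectic Resolution into a Liouville manifold. We prove that its symplectic cohomology vanishes once it is twisted by a K\"ahler class, or by any class off Namikawa's walls. For Higgs branches, such as quiver and hypertoric varieties, this was conjectured by Ritter and \v{Z}ivanovi\'c. We also prove an integral version, over the group ring of second homology. It follows that every closed exact Lagrangian carries a $2$-sphere representing a bounded multiple of a root. So there are no aspherical closed exact Lagrangians, and there are no Lagrangian spheres in complex dimension above two. It also follows that bounded sets have finite Hofer--Zehnder capacity. The proof joins the exact form to a degenerating K\"ahler form through taming forms, and uses the finiteness of the set of symplectic leaves to control the Moser flow.
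\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview of the results}

\subsection{The two symplectic structures of a Conical Symplectic Resolution}
Let $\pi:Y\to X$ be a {\bf Conical Symplectic Resolution} (CSR) of complex dimension $2n>0$. So $X$ is a normal affine variety which a $\C^*$-action contracts to a point, $\pi$ is an equivariant projective resolution, and $Y$ has an algebraic symplectic form $\om_\C$ of weight $w\geq 1$. Examples are Nakajima quiver varieties, hypertoric varieties, and the resolutions of Slodowy varieties and of ADE singularities. Write $I$ for the complex structure of $Y$.

There are two ways to do Floer theory on $Y$. One can use a K\"ahler form $\om_I$, which is usually non-exact even at infinity. Ritter and \v{Z}ivanovi\'c \cite{RZ1,RZ2} built this theory from the moment map of the $S^1$-action. They showed that the resulting symplectic cohomology is zero, and their filtration of $H^*(Y)$ records the slope at which each class dies.

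One can also use the exact form
$$\om_J:=\mathrm{Re}\,\om_\C,$$
for which $Y$ is a Liouville manifold \cite{Z}. This is the structure that carries exact Lagrangians and wrapped Fukaya categories. For a quiver variety, $\om_J$ is a K\"ahler form on a generic affine deformation. The circle action does not preserve $\om_J$, and $SH^*(Y,\om_J)$ is often non-zero: when $w=1$, the minimum of the moment map is a closed exact Lagrangian \cite{Z}.

In \cite[Sec.1.3]{RZ1} it is conjectured that the vanishing on the K\"ahler side survives on the exact side in twisted form,
\begin{equation}\label{conj}
SH^*(Y,\om_J;\underline{\Lambda}_{\tau\om_I})=0,
\end{equation}
when $Y$ is a Higgs branch, that is, a hyperk\"ahler reduction of a vector space. Here Floer cylinders $u$ are counted in a Novikov field $\Lambda$ with weight $T^{\int u^*\om_I}$. The known cases are due to Ritter: ADE resolutions \cite{R10}, and cotangent bundles of flag varieties, where one can compute with loop spaces \cite{R09}. We prove \eqref{conj} for all CSRs. No hyperk\"ahler metric is needed.

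\subsection{The vanishing theorem}
Let
$$\Gamma:=H_2(Y;\Z),\qquad R:=\Z[\Gamma]=\oplus_{\beta\in \Gamma}\,\Z\, q^\beta.$$
Symplectic cohomology $SH^*(Y,\om_J;S)$ is defined for every commutative $R$-algebra $S$ (Section \ref{SubsecExact}). A homomorphism $\rho:\Gamma\to K^\times$ makes a field $K$ into an $R$-algebra, denoted $K_\rho$.

By Namikawa \cite{Nam15}, $H^2(Y;\R)$ contains a distinguished finite set of rational hyperplanes, the {\bf walls}. They are the locus where the Poisson deformations of $Y$ fail to be affine, and the ample cone is one of their chambers. For each wall we fix a class $\alpha\in\Gamma$ which cuts it out, and call it a {\bf root}.

\begin{thm}\label{Main}
Let $Y$ be any CSR. Let $\sigma\in H^2(Y;\R)$ be a K\"ahler class, or any class lying on no wall.
\begin{enumerate}
\item Let $K$ be a field with a non-Archimedean valuation $v:K^\times\to\R$, and let $\rho:\Gamma\to K^\times$ be a homomorphism with $v\circ\rho=\sigma$. Then
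$$SH^*(Y,\om_J;K_\rho)=0.$$
\item If $\sigma$ is rational, there is a Laurent polynomial
$$\textstyle P_\sigma=1+\sum_{\sigma(\beta)>0}n_\beta\, q^\beta\in R\qquad\textrm{such that}\qquad P_\sigma\cdot SH^*(Y,\om_J;R)=0.$$
\end{enumerate}
\end{thm}

Taking $K=\Lambda$ and $\rho(\beta)=T^{\om_I(\beta)}$ gives \eqref{conj}, over any base field. Part (2) also applies to complex twists, where no valuation is available.

\begin{cor}\label{CorComplex}
$SH^*(Y,\om_J;\C_\rho)=0$ for all $\rho$ in a dense Zariski open subset of $\mathrm{Hom}(\Gamma,\C^*)$. If $b_2(Y)=1$, the vanishing fails for only finitely many $\rho$, and those take values in algebraic units.
\end{cor}

To reach the chambers other than the ample cone, we show that all CSRs of a given $(X,\om_\C)$ are symplectomorphic for $\om_J$ (Proposition \ref{PropFlop}).

\subsection{Exact Lagrangians and periodic orbits}
The purpose of \eqref{conj} in \cite{RZ1} is to obstruct exact Lagrangians. Using all chambers, and integer coefficients, we get a more precise obstruction.

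\begin{thm}\label{ThmLag}
For every CSR $Y$ there is an integer $k\geq1$ with the following property. If $L\subset (Y,\om_J)$ is a closed connected exact Lagrangian, then the image of $\pi_2(L)\to H_2(Y;\Z)$ contains $k\alpha$ for some root $\alpha$.

The same holds for $\pi_2(W)$, if $W$ is a connected Liouville domain with an exact codimension zero embedding into $(Y,\om_J)$, and $SH^*(W;\BB)\neq0$ for some field $\BB$.
\end{thm}

Nothing is assumed about the orientability or the Maslov class of $L$.

\begin{cor}\label{CorSpheres}
A CSR contains no aspherical closed exact Lagrangian. If $\dim_\C Y>2$, then $(Y,\om_J)$ contains no Lagrangian rational homology sphere.
\end{cor}

\begin{cor}\label{CorHZ}
Every bounded open subset of $(Y,\om_J)$ has finite Hofer--Zehnder capacity. Hence every compact hypersurface of contact type in $(Y,\om_J)$ has a closed characteristic.
\end{cor}

\subsection{Outline of the proof}
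For ADE resolutions, \cite{R10} identifies twisted symplectic cohomology with the symplectic cohomology of a non-exact deformation; see also Benedetti--Ritter \cite{BR}. That method needs the deformation to be exact at infinity. This fails when $X$ has non-isolated singularities, as $Y$ then has holomorphic spheres outside of every compact set. Also, \eqref{conj} cannot be a formal consequence of the results of \cite{RZ1,RZ2}, because it is false for Higgs moduli spaces (Example \ref{ExHiggs}).

We compare the two theories only near the core, and only in a small action window.

\smallskip
\noindent{\bf Step 1} (Section \ref{SecMoser}). We embed a fixed neighbourhood of the core, with a form $\om_J+\eps\sigma$, into $Y$ with a K\"ahler form $\om_\eps$. As $\eps\to0$ the forms $\om_\eps$ collapse the fibres of $\pi$, and the embeddings degenerate. The main estimate says that the moment map nevertheless stays uniformly small near the image of the core. It uses Kaledin's theorem that $X$ has finitely many symplectic leaves.

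\smallskip
\noindent{\bf Step 2} (Section \ref{SecFloer}). By the index formulae of \cite{RZ1,RZ2}, a fixed multiple of the moment map has no $1$-orbit of degree $0$. By Step 1, it can be placed between two Hamiltonians which, near the core, are close to each other and independent of $\eps$. So the unit dies in a small action window. In that window, Floer solutions cannot leave the neighbourhood. This gives a primitive of the unit in the twisted exact complex, up to an error of $\sigma$-degree about $1/\eps$. That complex is finitely generated and independent of $\eps$, so we can let $\eps\to0$.

\smallskip
The confinement of low-energy solutions is due to Usher \cite{Ush} and Hein \cite{Hein}. A related locality principle, for relative symplectic cohomology, was proved by Groman--Varolgunes \cite{GV}.

\subsection{The results in examples}
\begin{ex}[ADE resolutions]
The roots are those of the ADE root system. Each is represented by a Lagrangian sphere, so the twisted symplectic cohomology is non-zero for every $\sigma$ on a wall. Thus the hypothesis of Theorem \ref{Main} cannot be weakened in general. Here we recover results of \cite{R10}.
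\end{ex}

\begin{ex}[Slodowy varieties]
The resolution of the type A Slodowy variety $\mathcal S_{mm}$ is a quiver variety. Its generic affine deformation is the space in which Seidel--Smith \cite{SS} define symplectic Khovanov homology, using Lagrangians diffeomorphic to $(S^2)^m$. Theorem \ref{ThmLag} shows that homologically essential $2$-spheres are present in all closed exact Lagrangians there.
\end{ex}

\begin{ex}[Higgs moduli]\label{ExHiggs}
Let $E$ be an elliptic curve, so $T^*E=E\times\C$ is the moduli space of rank one Higgs bundles on $E$. It is not a CSR. Its K\"ahler symplectic cohomology vanishes by \cite{RZ1}. However $(T^*E,\om_J)$ is the cotangent bundle of a torus, and $\pi_2=0$, so no twist kills the unit. Remark \ref{RmkHiggs} locates the step of our proof that fails.
\end{ex}

\begin{rmk}
We do not determine the twisted symplectic cohomology on the walls. For $T^*(G/P)$ it vanishes for every $\sigma\neq0$ by \cite{R09}, unlike in the ADE case. By analogy with the poles of the quantum connection \cite{BMO}, we expect that $P_\sigma$ can be chosen to be a product of factors $1-q^{m\alpha}$. We do not prove this.
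\end{rmk}

\section{Conical Symplectic Resolutions}

\subsection{The Liouville structure}\label{SubsecCSR}
Choose homogeneous generators $f_1,\dots,f_N$ of $\C[X]=\C[Y]$, of weights $d_j\geq1$. They embed $X$ in $\C^N$, and they define a proper map $f:Y\to\C^N$ with $f^{-1}(0)=\Core(Y)$. Let $Z$ be the vector field generating the action of $e^t$, for $t\in\R$. Then $IZ$ generates the action of $e^{it}$, and
$$\theta:=\tfrac1w\,\om_J(Z,\cdot)$$
is a primitive of $\om_J$ with complete Liouville field $Z/w$. Off the core we have $Z(|f|^2)>0$. So each set $D=\{|f|\leq\varrho\}$ with $\varrho>0$ is a Liouville domain whose completion is $Y$. The {\bf radial coordinate} $r:Y\to[0,\infty)$ of $D$ is given by $r=1$ on $\partial D$ and $Z(r)=wr$. It is continuous, and its zero set is the core.

As $\om_\C$ is complex bilinear, all tangent vectors $\xi,\xi'$ satisfy
\begin{equation}\label{bilinear}
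\om_J(I\xi,\xi')=\om_J(\xi,I\xi'),\qquad \om_J(\xi,I\xi)=0.
\end{equation}
The manifold $Y$ is simply connected, since $X$ is contractible with log terminal singularities \cite{Tak}. So $\Gamma=\pi_2(Y)$.

The form $\om_\C$ induces a Poisson bracket on $X$. For $x\in X\subset\C^N$ let
$$\Pi(x):=\big(\{f_i,f_j\}(x)\big)_{i,j},\qquad \mathcal E(x):=(d_1x_1,\dots,d_Nx_N)$$
be the Poisson matrix and the Euler vector.

\begin{lm}\label{LemEuler}
For every $x\in X$, the vector $\mathcal E(x)$ lies in the image of $\Pi(x)$.
\end{lm}
\begin{proof}
By Kaledin \cite[Thm.2.3, Thm.2.5]{Kal}, $X$ has finitely many symplectic leaves, namely the connected components of the strata defined by its iterated singular loci. These are $\C^*$-invariant. So $\mathcal E(x)$ is tangent to the leaf through $x$, whose tangent space is the image of $\Pi(x)$.
\end{proof}

\subsection{Floer theory for the exact form}\label{SubsecExact}
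We use the cohomological conventions of \cite{RZ2}. So $\om(\cdot,X_G)=dG$, Floer's equation is $\partial_su+J(\partial_tu-X_G)=0$, and the output is the limit at $s=-\infty$. A {\bf capped orbit} is a $1$-orbit $x$ with a homotopy class of filling disc $\bar x$. Its action is
$$\textstyle\A=-\int\bar x^*\om+\int G(x)\,dt.$$
The element $q^\beta$ acts on cappings by attaching the sphere $-\beta$, which adds $\om(\beta)$ to the action. A homotopy $G_s$ is {\bf monotone} if $\partial_sG_s\leq0$. A Floer trajectory or a monotone continuation solution has energy
\begin{equation}\label{energy}
0\leq E(u)\leq \A(\textrm{output})-\A(\textrm{input}).
\end{equation}
All our symplectic forms have $c_1=0$, so the degree of an orbit is an integer independent of the capping.

Let $G$ be a non-degenerate Hamiltonian on $(Y,\om_J)$ which at infinity is linear in $r$, with a positive slope that is not a Reeb period of $\partial D$. Its capped orbits generate a complex $CF^*(G)$ over $\Z$. This is a free $R$-module of finite rank. For a commutative $R$-algebra $S$ we set
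$$SH^*(Y,\om_J;S):=\varinjlim H^*(CF^*(G)\otimes_RS).$$
This is a unital $S$-algebra. Its unit comes from $1\in H^0(Y)\otimes S$, via the Floer cohomology of a Hamiltonian of small slope. An exact codimension zero embedding of a Liouville domain $W$ gives a unital transfer homomorphism $SH^*(Y,\om_J;S)\to SH^*(W;S)$, where the local system on the loops of $W$ is pulled back from $Y$. These facts are due to Viterbo \cite{Vit}, and to Ritter \cite{R09,R13} in the twisted case.\footnote{Ritter uses Novikov local systems. The proofs only use that weights multiply when Floer solutions are glued, so they hold for any $S$.}

\subsection{Floer theory for K\"ahler forms}\label{SubsecKahler}
Let $\om$ be an $S^1$-invariant K\"ahler form on $Y$, with a proper moment map $H$ for the $1$-periodic circle action. Then $(Y,\om)$ is a symplectic $\C^*$-manifold over a convex base, in the sense of \cite{RZ1}. Fix once and for all an irrational number
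$$\lambda>3.$$
Call a Hamiltonian {\bf admissible} if it equals $\lambda H+\textrm{constant}$ at infinity. We use compatible almost complex structures equal to $I$ at infinity. The maximum principle of \cite[Sec.1.3]{RZ1} then applies. So Floer complexes, continuation maps and their chain homotopies are defined as in Hofer--Salamon \cite{HS}, with integer coefficients.

For a bounded interval $\mathcal W=[a,b)$, let $CF^*_{\mathcal W}(G)$ be the subquotient complex spanned by capped orbits with action in $\mathcal W$. If $G\leq G'\leq G''$, then the monotone continuation map $HF^*_{\mathcal W}(G)\to HF^*_{\mathcal W}(G'')$ factors through $HF^*_{\mathcal W}(G')$.

\begin{lm}\label{LemSandwich}
Let $G_-$ and $G_+$ be non-degenerate admissible Hamiltonians with $G_-<\lambda H<G_+$. Then the continuation map $HF^0_{\mathcal W}(G_-)\to HF^0_{\mathcal W}(G_+)$ is zero, for every $\mathcal W$.
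\end{lm}
\begin{proof}
The $1$-orbits of $\lambda H$ are the points of the fixed components $\F$ of the action, which are Morse--Bott. By \cite[Sec.2.4--2.5]{RZ2} the Maslov index of the action is $nw$, and the degree of $\F$ satisfies $\mu_\lambda(\F)\leq 4n-\dim_\C\F-2\lambda nw$. Perturb $\lambda H$ by small Morse functions on the $\F$, to get a Hamiltonian $G'$ with $G_-<G'<G_+$. Every $1$-orbit of $G'$ has degree at most
$$\max_\F\,\big(\mu_\lambda(\F)+2\dim_\C\F\big)\leq 6n-2\lambda nw<0.$$
So the map factors through $HF^0_{\mathcal W}(G')=0$.
\end{proof}

\section{From the exact form to a K\"ahler form}\label{SecMoser}

\subsection{Overview}
This section proves the following.

\begin{prop}\label{PropEmbed}
Let $\kappa$ be a K\"ahler form on $Y$. There are a Liouville domain $D=\{r\leq1\}$ as in Section \ref{SubsecCSR}, a closed $2$-form $\sigma$ whose class is a positive multiple of $[\kappa]$, and constants $c_0,C_0>0$, with the following property. For all small $\eps>0$ there is an $S^1$-invariant K\"ahler form $\om_\eps$ on $Y$, with proper moment map $H_\eps\geq0$, and a symplectic embedding
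$$j_\eps:(D,\om_J+\eps\sigma)\to(Y,\om_\eps),$$
homotopic to the inclusion, such that:
\begin{enumerate}
\item $H_\eps\leq C_0$ on $j_\eps(D)$;
\item $H_\eps\geq c_0$ outside of $j_\eps(\{r<\frac14\})$;
\item for each $\eta>0$ there is a $\delta>0$ such that $H_\eps\leq\eta$ on $j_\eps(\{r\leq\delta\})$ for all sufficiently small $\eps$.
\end{enumerate}
\end{prop}

The embedding will be a composite of two Moser flows. They exist locally thanks to the following linear algebra fact, a version of the familiar observation that a K\"ahler form plus the real part of a $(2,0)$-form tames $I$.

\begin{lm}\label{LemTame}
Let $\om$ be a semipositive $(1,1)$-form on $Y$, and let $\tau\geq0$. If $\tau>0$, or if $\om$ is positive, then $\om+\tau\om_J$ is non-degenerate.
\end{lm}
\begin{proof}
If $\xi$ is in the kernel, then $\om(\xi,I\xi)=0$ by \eqref{bilinear}. By semipositivity $\xi\in\ker\om$. So $\xi\in\ker(\tau\om_J)$ as well, and thus $\xi=0$.
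\end{proof}

After averaging, we may assume that $\kappa$ is $S^1$-invariant. Let $h_1$ satisfy $dh_1=\kappa(\cdot,IZ)$. It is non-decreasing along the flow of $Z$, so it attains its minimum on the core, and we may assume $h_1\geq0$. Let $\om_0$ be the pull-back by $f$ of the standard form on $\C^N$. It is semipositive, with $\om_0(\xi,I\xi)=|df(\xi)|^2$. Let $h_0:=\frac12\sum d_j|f_j|^2$. For $0<\eps\leq1$, abbreviate
$$\om:=\om_0+\eps\kappa,\qquad h:=h_0+\eps h_1,\qquad \|\xi\|^2:=\om(\xi,I\xi)=|df(\xi)|^2+\eps\,\kappa(\xi,I\xi).$$
Then $\om$ is K\"ahler, $h\geq h_0$ is proper, and $dh=\om(\cdot,IZ)$.

\subsection{The moment map along the Moser flow}
For $\tau\in[0,1]$, define the vector field $V=V_{\eps,\tau}$ by
\begin{equation}\label{defV}
(\om+\tau\om_J)(V,\cdot)=-\theta.
\end{equation}
Where it is defined, the flow of $V$ in the time variable $\tau$ intertwines the symplectic forms $\om+\tau\om_J$.

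\begin{lm}\label{LemMonotone}
We have $\;w\|V\|^2=\om_J(V,IZ)\;$ and $\;dh(V)=-w\tau\|V\|^2$.
\end{lm}
\begin{proof}
Evaluate \eqref{defV} on $IV$ and use \eqref{bilinear}. This gives $w\|V\|^2=-\om_J(Z,IV)=\om_J(V,IZ)$. Now evaluate \eqref{defV} on $IZ$. As $\theta(IZ)=0$, this gives $dh(V)+\tau\,\om_J(V,IZ)=0$.
\end{proof}

So $h$ increases when we flow towards $\tau=0$, and we must bound the increase independently of $\eps$.

\begin{lm}\label{LemEstimate}
There are constants $C>0$ and $\gamma\in(0,1]$ such that, on the compact set $B:=\{h_0\leq2\}$ and for all $\eps,\tau\in(0,1]$,
$$\textrm{\rm(a)}\quad|dh(V)|\leq C\,\frac{h+\eps}{\tau},\qquad\qquad\textrm{\rm(b)}\quad|dh(V)|\leq C\,\tau^{\gamma-1}.$$
\end{lm}
\begin{proof}
We write $C$ for various constants that do not depend on $\eps$, $\tau$, or the point of $B$.

For (a), Lemma \ref{LemMonotone} gives $w\tau\|V\|^2=|dh(V)|\leq\|V\|\,\|Z\|$. Hence $|dh(V)|\leq\|Z\|^2/(w\tau)$. On $B$ we have $\|Z\|^2=\sum d_j^2|f_j|^2+\eps\kappa(Z,IZ)\leq C(h+\eps)$, which proves (a).

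For (b), we need to bound $\tau\|V\|^2$. Suppose first that $\tau\leq\eps$. On $B$ we have
$$\|V\|^2=|\theta(IV)|\leq C\,\kappa(V,IV)^{1/2}\leq C\eps^{-1/2}\|V\|.$$
So $\tau\|V\|^2\leq C$, which suffices.

Now suppose $\tau\geq\eps$. Fix $y\in B$ and let $x=f(y)$. For $a\in\C^N$, define vectors $\xi_a,Z'\in T_yY$ by
$$\textstyle\om_\C(\xi_a,\cdot)=\sum a_j\,df_j,\qquad Z':=Z-\xi_a.$$
Then $|\om_J(\xi_a,\xi)|\leq|a|\,\|\xi\|$ for all $\xi$. Also $df(Z')=\mathcal E(x)-\Pi(x)a$, for the appropriate sign convention for the bracket. By Lemma \ref{LemMonotone}, and by \eqref{defV} evaluated on $IZ'$,
$$w\tau\|V\|^2=\tau\,\om_J(V,IZ')+\tau\,\om_J(V,I\xi_a)=-\theta(IZ')-\om(V,IZ')+\tau\,\om_J(V,I\xi_a).$$
By \eqref{bilinear} we have $w\,\theta(IZ')=\om_J(\xi_a,IZ')$. As $w\geq1$, we obtain
$$\tau\|V\|^2\leq|a|\,\|Z'\|+\|V\|\,\|Z'\|+\tau|a|\,\|V\|,\qquad\textrm{hence}\qquad \tau\|V\|^2\leq3\big(\tau|a|^2+\tau^{-1}\|Z'\|^2\big).$$
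On $B$ we have $\|Z'\|^2\leq|\mathcal E(x)-\Pi(x)a|^2+C\eps(1+|a|^2)$. Using $\eps\leq\tau\leq1$ and optimising over $a$,
\begin{equation}\label{defm}
\tau\|V\|^2\leq C\Big(1+\frac{m(\tau)}{\tau}\Big),\qquad\textrm{where}\quad m(\tau):=\sup_{x\in f(B)}\;\inf_{a\in\C^N}\big(\tau|a|^2+|\mathcal E(x)-\Pi(x)a|^2\big).
\end{equation}

We claim that $m(\tau)\to0$ as $\tau\to0$. Let $\eta>0$. By Lemma \ref{LemEuler}, the open sets $\{x:|\mathcal E(x)-\Pi(x)a|^2<\eta\}$, indexed by $a\in\C^N$, cover the compact set $f(B)$. So finitely many of them cover it, say for $a^1,\dots,a^l$. Then $m(\tau)\leq\eta+\tau\max_i|a^i|^2$, and the claim follows.

The set $f(B)=\{x\in X:\sum d_j|x_j|^2\leq4\}$ is semialgebraic, and $\mathcal E$ and $\Pi$ are polynomial. So $m$ is a semialgebraic function, by the Tarski--Seidenberg theorem. A semialgebraic function of one variable that tends to $0$ at $0$ is $O(\tau^\gamma)$ for some $\gamma>0$ \cite[Sec.2.6]{BCR}. With \eqref{defm}, this proves (b).
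\end{proof}

\begin{rmk}\label{RmkHiggs}
What matters in (b) is that the bound is integrable at $\tau=0$. For a Hitchin fibration we would have $\Pi=0$, so $m$ would be a positive constant and \eqref{defm} would only give the bound $C/\tau$.
\end{rmk}

\subsection{Construction of the embeddings}
\begin{proof}[Proof of Proposition \ref{PropEmbed}]
With $C,\gamma$ as in Lemma \ref{LemEstimate}, fix $\tau_0\in(0,1]$ such that $C\tau_0^\gamma/\gamma\leq\frac12$.

\emph{The first flow.} By Lemma \ref{LemTame}, the forms $\tau_0\om_J+t\om_0$ are symplectic for $t\in[0,1]$. Let $\theta_0$ be the pull-back by $f$ of the radial primitive of the standard form on $\C^N$. It vanishes at points of the core, and $\theta_0\circ I=\frac14d|f|^2$. Define $U_t$ by $(\tau_0\om_J+t\om_0)(U_t,\cdot)=-\theta_0$. Evaluating on $IU_t$ gives
$$\tfrac14\,d|f|^2(U_t)=-t\,|df(U_t)|^2\leq0.$$
As $f$ is proper, the flow of $U_t$ exists on all of $Y$ for $t\in[0,1]$. Its time-one map is an open embedding $\Phi:Y\to Y$ which fixes the core and satisfies
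$$\Phi^*(\tau_0\om_J+\om_0)=\tau_0\om_J,\qquad|f\circ\Phi|\leq|f|.$$
Choose $D=\{|f|\leq\varrho\}$ so small that $h_0\leq\frac12$ on $D$. Then $\Phi(D)\subset D$, and $h\leq1$ on $D$ for small $\eps$.

\emph{The second flow.} Start at a point of $D$ at time $\tau_0$, and follow $V$ backwards. By Lemma \ref{LemEstimate}(b), $h$ grows by at most $\frac12$ for as long as the trajectory is in $B$. So it stays in $\{h\leq\frac32\}\subset\mathrm{int}\,B$, and it exists down to $\tau=0$. This defines an embedding $\Psi_\eps:D\to\{h\leq\frac32\}$ with $\Psi_\eps^*\om=\om+\tau_0\om_J$. Put
$$j_\eps:=\Psi_\eps\circ\Phi|_D,\qquad\sigma:=\tau_0^{-1}\Phi^*\kappa,\qquad\om_\eps:=\tau_0^{-1}\om,\qquad H_\eps:=2\pi\tau_0^{-1}h.$$
Then $j_\eps^*\om_\eps=\om_J+\eps\sigma$, the map $j_\eps$ is homotopic to the inclusion, and (1) holds. It suffices to check (2) and (3) for $h$.

For (2), note that $\Phi(\{r<\frac14\})$ is an open neighbourhood of the core. So it contains $\{h_0<c\}$ for some $c>0$ independent of $\eps$. Suppose $h(y)<c$, and follow $V$ forwards from $y$, starting at $\tau=0$. By Lemma \ref{LemMonotone} the proper function $h$ does not increase. So the trajectory exists until $\tau_0$ and ends in $\{h_0<c\}$. Thus $y\in j_\eps(\{r<\frac14\})$.

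For (3), pick $\tau_1\in(0,\tau_0]$ with $C\tau_1^\gamma/\gamma\leq\eta/2$. Apply Lemma \ref{LemEstimate}(a) on $[\tau_1,\tau_0]$, and Lemma \ref{LemEstimate}(b) on $(0,\tau_1]$. For $y\in D$ this gives
$$h(j_\eps(y))\leq\tfrac\eta2+(\tau_0/\tau_1)^{C}\,\big(h(\Phi(y))+\eps\big).$$
The last term is at most $\eta/2$ when $r(y)$ and $\eps$ are small.
\end{proof}

\section{Vanishing for K\"ahler classes}\label{SecFloer}

\subsection{Overview}
Fix a K\"ahler class, and the data of Proposition \ref{PropEmbed} for it. We also write $\sigma$ for the cohomology class of the form $\sigma$. Multiplying a class by a positive constant does not affect Theorem \ref{Main}(1), nor the condition on $P_\sigma$, so we ignore that factor.

For a Hamiltonian $G$ on $(Y,\om_J)$, choose one capping of each $1$-orbit to get an $R$-basis of $CF^*(G)$. Let $F^mCF^*(G)$ be the $\Z$-span of the $q^\beta x$, where $x$ is in the basis and $\sigma(\beta)\geq m$.

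\begin{prop}\label{PropApprox}
There is a Hamiltonian $G$ on $(Y,\om_J)$ and a cocycle $e\in CF^0(G)$, representing the unit of $SH^*(Y,\om_J;R)$, such that
$$e\in\partial\, CF^{-1}(G)+F^mCF^0(G)\qquad\textrm{for every }m\in\R.$$
\end{prop}

\subsection{Floer solutions consume energy when crossing a collar}
Fix $\nu>0$, smaller than $\lambda c_0$ and than all Reeb periods of $\partial D$. Fix an $\om_J$-compatible almost complex structure $J_0$ of contact type on $\{r\geq\frac12\}$. Let $\N:=\{\frac12\leq r\leq\frac34\}$. The next lemma is Hein's form \cite{Hein} of a lemma of Usher \cite{Ush}. We recall the proof to show that the constant is uniform.

\begin{lm}\label{LemCross}
There is an $\hbar>0$, depending only on $(\N,\om_J,J_0,\nu)$, with the following property. Let $M$ be a symplectic manifold containing $\N$ as a codimension zero submanifold. Let $(G_{s,t},J_{s,t})$ be Floer data on $M$, with $G_{s,t}=\nu r+\mathrm{constant}(s)$ on $\N$. Suppose that on $\N$ the symplectic form and $J_{s,t}$ are sufficiently $C^\infty$-close to $\om_J$ and $J_0$, uniformly in $(s,t)$. Then every Floer solution $u:\R\times S^1\to M$ which meets $\{r=\frac58\}$ has $E(u)\geq\hbar$.
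\end{lm}
\begin{proof}
Let $\N':=\{|r-\frac58|\leq\frac1{16}\}$. On $\N$, the Hamiltonian vector field $X_G$ satisfies $dr(X_G)=0$, and it is close to $\nu$ times the Reeb field. There is a $c_1>0$ such that every loop $\ell$ meeting $\N'$ has
$$\textstyle\int_{\ell^{-1}(\N)}|\dot\ell-X_G|^2\,dt\geq c_1.$$
Indeed, if $\ell$ reaches $\partial\N$, then $\int|dr(\dot\ell-X_G)|\,dt\geq\frac1{16}$. If $\ell$ stays in $\N$, the bound follows from the Arzel\`a--Ascoli theorem, as there is no Reeb orbit of period $\nu$. Apply this to the loops $u(s,\cdot)$. It shows that $\Sigma:=u^{-1}(\N')\subset\R\times S^1$ has area at most $E(u)/c_1$.

By Gromov's trick, the graph of $u|_\Sigma$ is a proper pseudoholomorphic curve in $\R\times S^1\times\N'$, for an almost complex structure with uniform bounds. It passes through a point with $r=\frac58$. By the monotonicity lemma \cite{Sik}, its area is at least a uniform constant $c_2>0$. That area is at most a uniform multiple of $\mathrm{area}(\Sigma)+E(u)$. So $E(u)$ is bounded below.
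\end{proof}

\subsection{Construction of the Hamiltonians}
Apply Proposition \ref{PropEmbed}(3) with $\eta=\hbar/(8\lambda)$, to get some $\delta\in(0,\frac14)$. Choose non-degenerate Hamiltonians $G_\pm$ on $(Y,\om_J)$, both equal to $\nu r+\textrm{constant}$ on $\{r\geq\frac12\}$, as follows.
\begin{itemize}
\item On $\{r\leq\frac14\}$, $G_-$ is $-\hbar/8$ plus a $C^2$-small Morse function. Beyond that, it is an increasing convex function of $r$. So $G_-<0$ on $\{r\leq\frac14\}$ and $G_-<\nu$ on $D$. Its $1$-orbits are constant, with action in $(-\hbar/4,0)$.
\item $G_+>\hbar/8$ everywhere, $G_+>\lambda C_0$ on $\{r\geq\delta\}$, and $G_+<\hbar/5$ near the core.
\end{itemize}
By Proposition \ref{PropEmbed} and the choice of $\nu$, for all small $\eps$ we have
\begin{equation}\label{sandwich}
G_-<\lambda H_\eps\circ j_\eps<G_+\qquad\textrm{on }D.
\end{equation}
Choose regular Floer data for $G_\pm$, and a regular monotone homotopy $G_s$ from $G_+$ to $G_-$. On $\{r\geq\frac12\}$ we keep the slope equal to $\nu$, and the almost complex structure equal to $J_0$. By the maximum principle, all Floer solutions lie in $\{r\leq\frac12\}$. We get complexes and a continuation map
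$$\psi:C_-:=CF^*(G_-)\longrightarrow C_+:=CF^*(G_+).$$
None of these choices depends on $\eps$.

Now identify $D$ with $j_\eps(D)\subset(Y,\om_\eps)$. Let $\chi:Y\to[0,1]$ be a cut-off function supported in the interior of $D$, equal to $1$ on $\{r\leq\frac45\}$. Define admissible Hamiltonians on $(Y,\om_\eps)$ by
$$G^\eps_\pm:=\chi\,G_\pm+(1-\chi)(\lambda H_\eps\pm1).$$
By \eqref{sandwich}, we have $G^\eps_-<\lambda H_\eps<G^\eps_+$. Choose a monotone homotopy between them which equals $G_s$ on $\{r\leq\frac34\}$. Choose $\om_\eps$-compatible almost complex structures which, on $\{r\leq\frac34\}$, converge as $\eps\to0$ to those chosen above. Finally, perturb these data to achieve non-degeneracy and transversality. We leave the Hamiltonians unchanged on $\N$, where there are no $1$-orbits, and we take the perturbations so small that the strict inequalities and the convergence persist.

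\subsection{Comparison of the complexes in an action window}
Call a $1$-orbit of $G^\eps_\pm$ {\bf inner} if it meets $\{r\leq\frac34\}$. For small $\eps$, inner orbits lie in $\{r<\frac12\}$, and by non-degeneracy they correspond bijectively to the $1$-orbits of $G_\pm$, with the same degrees. Cappings correspond too, since $j_\eps$ is a homotopy equivalence. So the $\om_\eps$-action defines a function $\A_\eps$ on the generators of $C_\pm$. For $x$ in the chosen $R$-basis,
\begin{equation}\label{actions}
\A_\eps(q^\beta x)=\A_0(x)+\eps\,\sigma(\beta)+o(1)\qquad\textrm{as }\eps\to0.
\end{equation}
Here $\A_0$ is the action for $\om_J$, and the error term does not depend on $\beta$. Let
$$\mathcal W:=[-\hbar/4,\hbar/2).$$

\begin{lm}\label{LemCompare}
For small $\eps$, the map $\psi$ and the differentials of $C_\pm$ do not decrease $\A_\eps$. The resulting subquotient $(C_\pm)_{\mathcal W}$ is a direct summand of the complex $CF^*_{\mathcal W}(G^\eps_\pm)$. The continuation map $CF^*_{\mathcal W}(G^\eps_-)\to CF^*_{\mathcal W}(G^\eps_+)$ preserves these splittings, and on $(C_-)_{\mathcal W}$ it is induced by $\psi$.
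\end{lm}
\begin{proof}
The map $\psi$ and the differentials of $C_\pm$ count finitely many regular solutions, all lying in $\{r\leq\frac12\}$. By the implicit function theorem, each of them persists for small $\eps$ as a solution for the $\eps$-data, with the same sign and homotopy class. This solution is locally unique, up to translation in the case of Floer trajectories. By \eqref{energy}, the first claim follows.

A solution $u$ counted in the window $\mathcal W$ has $E(u)<\hbar$, by \eqref{energy}. By Lemma \ref{LemCross}, it avoids the separating hypersurface $\{r=\frac58\}$. So if one end of $u$ is inner, then $u$ lies in $\{r<\frac58\}$ and both ends are inner. Thus the inner orbits span a direct summand, and the continuation map preserves the splitting.

It remains to show that, for small $\eps$, every such rigid $u$ with inner ends is one of the persisting solutions. Otherwise there is a sequence of exceptions, with $\eps\to0$. They lie in a fixed compact set on which the data converge, and they have bounded energy. No sphere can bubble off, since the limit form $\om_J$ is exact. So a subsequence converges to a possibly broken solution for the exact data. Those data are regular, so for index reasons the limit is an unbroken rigid solution. This contradicts local uniqueness.
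\end{proof}

\begin{proof}[Proof of Proposition \ref{PropApprox}]
Fix a cocycle $e_-\in C_-^0$ representing the unit. It is a finite sum of capped orbits with $\A_0>-\hbar/4$. By \eqref{actions}, for small $\eps$ it defines a class in $H^0((C_-)_{\mathcal W})$. By Lemmas \ref{LemSandwich} and \ref{LemCompare}, $\psi$ sends this class to zero. This means that
\begin{equation}\label{primitive}
\psi(e_-)=\partial b_\eps+z_\eps\qquad\textrm{in }C_+,
\end{equation}
where $z_\eps$ is a combination of generators with $\A_\eps\geq\hbar/2$.

Choose $\delta'>0$ such that $G_+<\hbar/5$ on $\{r\leq2\delta'\}$. Let $g(r)$ be a convex function which equals $\hbar/5$ for $r\leq\delta'$, and which is linear for $r\geq2\delta'$, with a generic slope so large that $g(r)>G_+$ everywhere. Its $1$-orbits have action $g-rg'\leq\hbar/5$. Let $G>G_+$ be a small non-degenerate perturbation of $g(r)$, so all its $1$-orbits have $\A_0<\hbar/4$. Let $\psi':C_+\to CF^*(G)$ be a monotone continuation map, and put $e:=\psi'\psi(e_-)$. This represents the unit. Again, none of this depends on $\eps$.

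By \eqref{energy}, $\psi'$ kills every generator with $\A_0\geq\hbar/4$. By \eqref{actions}, the other generators $q^\beta x$ occurring in $z_\eps$ have $\eps\,\sigma(\beta)\geq\hbar/5$ for small $\eps$. The map $\psi'$ is a finite matrix over $R$, so it sends $F^m$ into $F^{m-C}$ for some constant $C$. Applying $\psi'$ to \eqref{primitive} gives
$$e-\partial\,\psi'(b_\eps)\in F^{\,\hbar/(5\eps)-C}\,CF^0(G).$$
As $\eps$ can be arbitrarily small, the claim follows.
\end{proof}

\subsection{Removing the error term}
\begin{proof}[Proof of Theorem \ref{Main} for K\"ahler classes]
Symplectic cohomology is a unital algebra, so it suffices to consider the unit.

(1) Suppose $e$ is not exact in $CF^*(G)\otimes_RK_\rho$. Then there is a $K$-linear functional $\ell$ on the finite-dimensional space $CF^0(G)\otimes_RK_\rho$, vanishing on the image of $\partial$, with $\ell(e)=1$. As $v$ is non-Archimedean and $v\circ\rho=\sigma$, there is a constant $C$ such that $v\circ\ell\geq m-C$ on $F^mCF^0(G)$. By Proposition \ref{PropApprox}, $0=v(\ell(e))\geq m-C$ for all $m$, which is absurd.

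(2) If $\sigma=0$, then $F^m=0$ for $m>0$, and we take $P_\sigma=1$. Otherwise, rescale so that $\sigma(\Gamma)=\Z$, and let $t=q^\beta$ for some $\beta$ with $\sigma(\beta)=1$. The monomials with $\sigma\geq0$ span the Noetherian ring $R_0=\Z[\ker\sigma][t]$. Let $Q$ be the image of $F^0CF^0(G)$ in the cokernel of $\partial$. It is a finitely generated $R_0$-module, and Proposition \ref{PropApprox} says that $[e]\in\bigcap_mt^mQ$. By Krull's intersection theorem, $(1+ta)[e]=0$ for some $a\in R_0$. Take $P_\sigma=1+ta$.
\end{proof}

\section{Crossing the walls}

\subsection{Review of Poisson deformations}
Let $\mathfrak h:=H^2(Y;\C)$, and let $\mathfrak h^{\mathrm{reg}}$ be the complement of the complexified walls. We use the following results of Namikawa \cite{Nam11,Nam15}; see also \cite[Sec.2]{BPW}.

\begin{thm}\label{ThmNam}
Let $Y\to X$ be a CSR.
\begin{enumerate}
\item There is a smooth $\C^*$-equivariant family $\mathcal Y\to\mathfrak h$ with central fibre $Y$, where $\C^*$ acts on $\mathfrak h$ with weight $w$. It is $C^\infty$-trivial, and $\mathcal Y$ is projective over an affine variety which the action contracts to a point. The form $\om_\C$ extends to a fibrewise symplectic form of weight $w$, whose class on the fibre $Y_\zeta$ is $\zeta$.
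\item Each CSR $Y'\to X$ with the same symplectic form on the smooth locus of $X$, together with an element of Namikawa's Weyl group, determines a linear isomorphism $\phi:H^2(Y';\R)\to H^2(Y;\R)$. Over $\mathfrak h^{\mathrm{reg}}$ there is an isomorphism between the families $\mathcal Y'$ and $\mathcal Y$ which covers $\phi$ and preserves the fibrewise forms.
\item The images under these $\phi$ of the ample cones of the $Y'$ are precisely the chambers cut out by the walls.
\end{enumerate}
\end{thm}

\subsection{The exact form does not depend on the resolution}
\begin{lm}\label{LemTransport}
For $\zeta\in iH^2(Y;\R)$ there is a symplectomorphism $(Y,\om_J)\to(Y_\zeta,\mathrm{Re}\,\om_\C)$ which induces the natural identification of cohomology.
\end{lm}
\begin{proof}
Let $\mathcal M\to\R$ be the pull-back of $\mathcal Y$ along $t\mapsto t\zeta$. The vector field $Z$ is defined on $\mathcal M$, and it covers $wt\,\partial_t$. Outside of the core its flow is free and proper, with compact quotient. Call a lift of $\partial_t$ {\bf symplectic} if its local flow preserves the fibrewise form $\mathrm{Re}\,\om_\C$. We need a complete symplectic lift.

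The family is trivial and the fibrewise forms are exact, so Moser's equation gives some symplectic lift $U$. For $a\in\R$, the pull-back of $e^{wa}U$ by the action of $e^a$ is another one. As $H^1(Y;\R)=0$, two symplectic lifts differ by a fibrewise Hamiltonian vector field. Differentiating at $a=0$ gives
$$[Z,U]+wU=X_k$$
for a smooth function $k$ on $\mathcal M$. Since the form has weight $w$, any function $g$ satisfies $[Z,X_g]+wX_g=X_{Z(g)}$. Choose $g$ with $Z(g)=-k$ outside of a compact set. Then the symplectic lift $U':=U+X_g$ satisfies $[Z,U']=-wU'$ there.

Let $\tilde r:\mathcal M\to[0,\infty)$ be a smooth proper function with $Z(\tilde r)=w\tilde r$ at infinity. Then $U'(\tilde r)$ is $Z$-invariant at infinity, so it is bounded. Thus $U'$ is complete.
\end{proof}

\begin{prop}\label{PropFlop}
For each $(Y',\phi)$ as in Theorem \ref{ThmNam}(2), there is an exact symplectomorphism $g:(Y,\om_J)\to(Y',\om_J)$ with $g^*=\phi$ on $H^2$.
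\end{prop}
\begin{proof}
Choose a purely imaginary $\zeta\in\mathfrak h^{\mathrm{reg}}$. Let $g$ be the composite $Y\cong Y_\zeta\cong Y'_{\phi^{-1}\zeta}\cong Y'$, where the outer maps come from Lemma \ref{LemTransport}. It is exact because $Y$ is simply connected. The map that the middle isomorphism induces on $H^2$ is independent of the point $\zeta$ of the connected set $\mathfrak h^{\mathrm{reg}}$. It preserves the class of the fibrewise form, so it sends $\phi^{-1}\zeta$ to $\zeta$ for all $\zeta\in\mathfrak h^{\mathrm{reg}}$. Hence it equals $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} in general]
Suppose $\sigma$ lies on no wall. By Theorem \ref{ThmNam}(3) and Proposition \ref{PropFlop}, there is an exact symplectomorphism $g:Y\to Y'$ to a CSR, with $\sigma=g^*\sigma'$ for an ample class $\sigma'$. Ample classes are K\"ahler, so the theorem holds for $(Y',\sigma')$. Use $g_*$ to identify the groups $\Gamma$. The embedding $g|_D$ gives a unital transfer map $SH^*(Y',\om_J;S)\to SH^*(Y,\om_J;S)$. So whatever annihilates the unit for $Y'$ also annihilates it for $Y$.
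\end{proof}

\section{Proofs of the applications}

\subsection{Complex twists}
\begin{proof}[Proof of Corollary \ref{CorComplex}]
Take a rational $\sigma$ on no wall. If $P_\sigma(\rho)\neq0$, then the unit of $SH^*(Y,\om_J;\C_\rho)$ is zero. Since the term of lowest $\sigma$-degree in $P_\sigma$ is $1$, it does not vanish identically on any component of $\mathrm{Hom}(\Gamma,\C^*)$.

If $b_2(Y)=1$, write $\Gamma=\Z\beta\oplus(\textrm{torsion})$ with $\sigma(\beta)>0$. An exceptional $\rho$ is a zero of both $P_\sigma$ and $P_{-\sigma}$. For each of the finitely many restrictions of $\rho$ to the torsion, these give monic equations for $\rho(\beta)^{-1}$ and for $\rho(\beta)$, with algebraic integer coefficients.
\end{proof}

\subsection{Exact Lagrangians}
\begin{proof}[Proof of Theorem \ref{ThmLag}]
A Weinstein neighbourhood $W$ of $L$ is exactly embedded, and $SH^*(W;\Z/2)\neq0$ by \cite{Vit}. So it suffices to prove the claim about $W$.

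Let $\mathcal I\subset R$ be the annihilator of the unit of $SH^*(Y,\om_J;R)$, and choose generators $P_1,\dots,P_l$ of this ideal. Let $\Delta\subset\Gamma$ be the finite set of differences of exponents occurring in the $P_i$. Let $\Gamma_W\subset\Gamma$ be the image of $\pi_2(W)$, and let $\Gamma'\subset\Gamma_W$ be generated by $\Delta\cap\Gamma_W$. As $W$ varies, only finitely many subgroups $\Gamma'$ occur. So it suffices to show that each contains a non-zero multiple of a root.

Take $S=\BB[\Gamma/\Gamma_W]$. Its local system is trivial on the loops that are contractible in $W$. The corresponding summand of $SH^*(W;S)$ contains the unit, and it is obtained from the untwisted summand by applying $\otimes_\BB\, S$. Since $SH^*(W;\BB)\neq0$, no non-zero element of $S$ annihilates the unit. By the transfer map, $\mathcal I$ maps to zero in $S$. Two exponents of $P_i$ are congruent modulo $\Gamma_W$ if and only if they are congruent modulo $\Gamma'$. Therefore $\mathcal I$ also maps to zero in $\BB[\Gamma/\Gamma']$.

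Suppose $\Gamma'$ contains no non-zero multiple of a root. Then its annihilator in $H^2(Y;\Q)$ is contained in no wall, so it contains a rational class $\sigma$ lying on no wall. Theorem \ref{Main}(2) gives $P_\sigma\in\mathcal I$. All non-zero exponents of $P_\sigma$ have $\sigma>0$, so none lies in $\Gamma'$. Thus $P_\sigma$ has constant term $1$ in $\BB[\Gamma/\Gamma']$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorSpheres}]
Roots are non-torsion classes. So by Theorem \ref{ThmLag}, a closed exact Lagrangian has $\pi_2(L)\neq0$ and $H_2(L;\Q)\neq0$. A Lagrangian rational homology sphere of dimension $2n>2$ would be exact, as $H^1(L;\R)=0$, and it would have $H_2(L;\Q)=0$.
\end{proof}

\subsection{Periodic orbits}
\begin{proof}[Proof of Corollary \ref{CorHZ}]
By Albers--Frauenfelder--Oancea \cite{AFO}, a Liouville domain has finite Hofer--Zehnder capacity if its symplectic cohomology vanishes for a local system which is trivial on the constant loops. By Theorem \ref{Main}(1), this applies to all the domains $\{|f|\leq\varrho\}$, and these exhaust $Y$. The claim about hypersurfaces then follows from the almost existence theorem \cite[Ch.4]{HZ}.
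\end{proof}

\end{document}
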